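\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{overviewtheorem}{Theorem}
\renewcommand{\theoverviewtheorem}{\Alph{overviewtheorem}}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\EE}{\mathrm E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bbK}{\mathbb K}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\nq}{\mathrm{nq}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
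\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\CGrp}{\mathbf{CGrp}(\mathbf{Ani})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{Bott lifts and the group completion picture of $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke associates to a separable $C^*$-algebra $D$ a functor $\cR_D$, built from group-completed spaces of homomorphisms, and a comparison
\[
\alpha_D:\cR_D\longrightarrow\Omega^\infty E(D,-).
\]
For $D$ in the class generated by the nuclear quasidiagonal algebras, he proves that $\cR_D$ is homological, that $\alpha_D$ splits, and that $\alpha_D$ identifies the Hausdorff quotients of the component groups. We give a short proof of a stronger statement: for these $D$ the comparison is an equivalence, and a homeomorphism on component groups. For arbitrary $D$ it is an equivalence as soon as $\cR_D$ is homological. The proof rests on one explicit formula which lifts the Bott class. It uses no $KK$-theory, no stable uniqueness theorem, and no direct verification of exactness.
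\end{abstract}

\tableofcontents

\section{Overview}

We write $\cC$ for the category of separable $C^*$-algebras and all $*$-homomorphisms, and $e:\cC\to\EE$ for the $E$-theory functor with values in the stable $\infty$-category of \cite{orbita}. The $K$-theory of a unital algebra $B$ is obtained by group completing the space of homomorphisms $\C\to B\otimes\bbK$. Bunke \cite{bunke} extends this construction from $\C$ to any source algebra $D$ and compares the result with the mapping spectrum $E(D,B)$. Our purpose is to give a simpler proof of his comparison theorems.

We first recall the setting. A functor from $\cC$ to an additive $\infty$-category is called \emph{additively continuous} if it inverts homotopy equivalences and the corner inclusions $A\to A\otimes\bbK$, and commutes with finite products and countable filtered colimits. Let
\[
j:\cC\longrightarrow\cU
\]
be the universal such functor. Thus $\cU$ is additive and has countable filtered colimits. For any other $\infty$-category $\cA$ with these two properties, restriction along $j$ is an equivalence from the functors $\cU\to\cA$ preserving finite sums and countable filtered colimits to the additively continuous functors $\cC\to\cA$. The functor $e$ is additively continuous \cite{budu}, so $e\simeq e_\cU\circ j$ for a functor $e_\cU:\cU\to\EE$.

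Let $A^u$ denote $A$ with a new unit adjoined, and let $\epsilon:A^u\to\C$ be the scalar quotient. Having sequential colimits, $\cU$ is idempotent complete. We can therefore form
\[
j^{\mathrm r}(A):=\Fib\bigl(j(\epsilon):j(A^u)\to j(\C)\bigr),\qquad J(A):=j^{\mathrm r}(A\otimes\bbK).
\]
The functor $J$ is denoted by $j^{\mathrm{sr}}$ in \cite{bunke}. The inclusion $A\to(A\otimes\bbK)^u$ induces a natural map $\iota_A:j(A)\to J(A)$. Since $e$ is split exact and inverts corner inclusions, $e_\cU(\iota_A)$ is an equivalence.

\begin{ddd}[{\cite[Definitions~1.3 and~1.4]{bunke}}]
For $D$ and $B$ in $\cC$ we set
\[
\cR_D(B):=\Hom_\cU(j(D),J(B))\in\CGrp .
\]
The comparison $\alpha_{D,B}:\cR_D(B)\to\Omega^\infty E(D,B)$ sends $x$ to $e_\cU(\iota_B)^{-1}\circ e_\cU(x)$.

We let $\cU_\nq$ be the smallest full subcategory of $\cU$ which contains $j(D)$ for all nuclear quasidiagonal $D$ and is closed under equivalences, retracts, finite products and countable filtered colimits. We write $D\in\cU_\nq$ if $j(D)\in\cU_\nq$.
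\end{ddd}

A functor on $\cC$ is \emph{homological} if it is reduced, inverts homotopy equivalences and corner inclusions, turns short exact sequences into fibre sequences, and preserves pullbacks along Schochet fibrations. The functor $e$ is homological, and hence so is $\Omega^\infty E(D,-)$.

Let $D$ be in $\cC$.

\begin{overviewtheorem}\label{thm:A}
\begin{enumerate}
\item If $D\in\cU_\nq$, then $\alpha_D:\cR_D\to\Omega^\infty E(D,-)$ is an equivalence.
\item The functor $\cR_D$ is homological if and only if $\alpha_D$ is an equivalence.
\end{enumerate}
\end{overviewtheorem}

The component groups of both sides carry the shape topology, which we recall in Section~\ref{sec:top}. Let $B$ be in $\cC$.

\begin{overviewtheorem}\label{thm:B}
If $D\in\cU_\nq$, then $\pi_0\alpha_{D,B}:\pi_0\cR_D(B)\to E_0(D,B)$ is an isomorphism of topological groups.
\end{overviewtheorem}

These statements contain Theorems~A and~B of \cite{bunke}. Indeed, $\cR_D$ is homological for $D\in\cU_\nq$. Whenever $\cR_D$ is homological, the inverse of $\alpha_D$ is a natural section and the remainder $\Fib(\alpha_D)$ vanishes, without the semiprojectivity or $\rho$-admissibility hypotheses imposed there. Theorem~\ref{thm:B} gives the isomorphism of Hausdorff quotients. We also obtain affirmative answers to Problem~1.5 and to the second question of Problem~1.6 in \cite{bunke}. Theorem~C of that paper, which concerns Willett's group of quasi-representations, is independent of the comparison theorems, and we do not reprove it.

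The proof in \cite{bunke} first establishes exactness of $\cR_D$, using Shulman's homotopy lifting theorem and a localization at scalar representations. It then treats the Hausdorff quotients separately, using Kasparov's absorption theorem, stable operator homotopy in $KK$-theory, and an existence theorem from classification theory.

We instead invert $\alpha_D$ directly. As in the unsuspension theorem of Dadarlat and Loring \cite{dl}, the point is to lift the Bott class from $C(\PP,D)$ to the ideal $C_0(\R^2,D)$, where $\PP=\R^2\cup\{\infty\}$. Let $p$ be the Bott projection and $p_\infty$ its value at infinity. A nuclear quasidiagonal algebra has almost multiplicative maps $\tau:D\to M_k$ and isometric columns $v$ over $D^u$ with $\tau(a)v\approx va$. The lift is
\begin{equation}\label{eq:idea}
a\longmapsto\tau(a)\otimes p_\infty+vav^*\otimes(p-p_\infty).
\end{equation}
The Yoneda lemma converts such lifts into an inverse of $\alpha_D$, and exactness follows.

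Section~\ref{sec:functors} contains the preliminaries. Theorem~\ref{thm:A} is proved in Section~\ref{sec:comparison} and Theorem~\ref{thm:B} in Section~\ref{sec:top}. From \cite{bunke} we take only the setting just described, including the existence of $j$. The origins of the ideas are discussed in Section~\ref{sec:relations}.

\section{Additively continuous functors}\label{sec:functors}

\subsection{Conventions and results from the literature}

Equations between morphisms of an $\infty$-category are meant in its homotopy category. We put $SA:=C_0(\R,A)$, so that $S^2A=C_0(\R^2,A)$.

Let $\cH$ be the category whose objects are those of $\cC$, and in which $\cH(A,B)$ is the Grothendieck group of the homotopy classes of homomorphisms $A\to B\otimes\bbK$ under block sum. It is additive, with the direct sums of algebras as biproducts. A functor $F$ from $\cC$ to an additive category factors through an additive functor on $\cH$ exactly if it is homotopy invariant, inverts corner inclusions and preserves finite products; see \cite[Section~4]{orbita}. For such $F$, a homomorphism $g:A\to M_k(B)$ induces $[g]:F(A)\to F(B)$, and $[g\oplus g']=[g]+[g']$.

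An \emph{$E$-equivalence} is a homomorphism inverted by $e$. We use three facts about $E$-theory.
\begin{itemize}
\item[(E1)] The functor $e$ is a Dwyer--Kan localization: restriction along $e$ identifies the functors on $\EE$ with the functors on $\cC$ which invert $E$-equivalences \cite[Sections~1 and~7]{orbita}.
\item[(E2)] The homotopy category of $\EE$ is the Connes--Higson category. Its morphisms from $A$ to $B$ are the homotopy classes of asymptotic morphisms from $SA\otimes\bbK$ to $SB\otimes\bbK$ \cite[Corollary~1.3]{orbita}, \cite[Theorem~25.6.1]{kbook}.
\item[(E3)] There is an asymptotic morphism from $C_0(\R^2)$ to $\bbK$ which induces an isomorphism on $K_0$ \cite{ch}, \cite[Appendix~B]{trout}.
\end{itemize}

A homomorphism $u:P\to Q$ in $\cC$ is \emph{semiprojective} if, for every increasing sequence of ideals $I_k$ in a $C^*$-algebra $C$ and every $g:Q\to C/\overline{\bigcup_kI_k}$, the composite $gu$ lifts to some $C/I_k$. This property is preserved by composition with arbitrary homomorphisms. A \emph{shape system} for $D$ is a sequence $(D_n)$ in $\cC$ with colimit $D$ and semiprojective transition maps. We write $d_{nm}:D_n\to D_m$ and $d_n:D_n\to D$ for its structure maps. Every $D$ has one \cite[Theorem~4.3]{shape}.

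Let $u:P\to Q$ be semiprojective and let $B=\colim_mB_m$ be a sequential colimit.
\begin{itemize}
\item[(S1)] For every $g:Q\to B$, the map $gu$ is homotopic to a homomorphism which factors through some $B_m$.
\item[(S2)] If $g,g':Q\to B_m$ become homotopic in $B$, then $gu$ and $g'u$ become homotopic in some $B_{m'}$.
\item[(S3)] There are a finite subset of $Q$ and a positive tolerance, depending only on $u$, with the following property. If two homomorphisms $g,g':Q\to C$ agree on this subset up to this tolerance, then $gu$ and $g'u$ are homotopic.
\end{itemize}
The first two are \cite[Theorems~3.1 and~3.3]{shape}, in the form recalled in \cite[Theorem~2.3]{thiel}. The third is \cite[Corollary~1.8]{cs}.

\subsection{Asymptotic morphisms}

Let $F$ be an additively continuous functor. We recall the standard way in which asymptotic morphisms act on it; compare \cite{dadarlat}.

An asymptotic morphism $\varphi$ from $A$ to $B$ is a homomorphism from $A$ to the quotient $C_b([0,\infty),B)/C_0([0,\infty),B)$. Let $Z_n$ be the separable algebra of pairs $(a,g)$ in $A\oplus C_b([n,\infty),B)$ such that $g$ represents $\varphi(a)$. The restriction $Z_0\to Z_n$ is a homotopy equivalence: extension by constants is an inverse, and $g\mapsto g(\max(s,-))$ for $s\in[0,n]$ is the required homotopy. Since $\colim_nZ_n\cong A$, the functor $F$ inverts the projection $\pi:Z_0\to A$. We set
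\begin{equation}\label{eq:zigzag}
F(\varphi):=F(\ev_0)\,F(\pi)^{-1}:F(A)\longrightarrow F(B).
\end{equation}
For $F=K_0$ this is the usual induced map.

\begin{lem}\label{lem:asymptotic}
The functor $F\circ S$ inverts $E$-equivalences.
\end{lem}

\begin{proof}
If $\varphi$ is a homomorphism, constant functions give a section of $\pi$, so \eqref{eq:zigzag} has its usual meaning. By naturality of $Z_0$, the construction respects composition with homomorphisms on either side. A homotopy is an asymptotic morphism into $C([0,1],B)$, so $F(\varphi)$ depends only on the homotopy class of $\varphi$.

Let $f$ be an $E$-equivalence and put $g:=Sf\otimes\id_\bbK$. By (E2), there is an asymptotic morphism $\psi$ such that $\psi g$ and $g\psi$ are homotopic to the identities. Then $F(\psi)$ is inverse to $F(g)$. Hence $F(Sf)$ is an equivalence.
\end{proof}

\subsection{Unitalization}

The unit map $\C\to A^u$ gives a natural splitting $j(A^u)\simeq j^{\mathrm r}(A)\oplus j(\C)$. Projecting to the first summand and stabilizing, we obtain a natural map
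\begin{equation}\label{eq:r}
r_A:j(A^u)\longrightarrow J(A).
\end{equation}
It vanishes on $j(\C)$, and its composite with $j(A)\to j(A^u)$ is $\iota_A$.

\begin{lem}\label{lem:J}
\begin{enumerate}
\item The functor $J$ is additively continuous.
\item If $C$ is unital, then $\iota_C$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{1.} As a retract of $j((-)^u)$, the functor $j^{\mathrm r}$ is homotopy invariant and preserves countable filtered colimits. The same then holds for $J$. Stabilization turns corner inclusions into homotopy equivalences, so $J$ inverts them.

For products we use the same rotation as \cite[Section~2.3]{bunke}. Let $f_1,f_2$ be the two coordinate idempotents of $A=A_1\oplus A_2$, and let $(e_t)$ be a path of rank-one projections in $M_2$ from $e_{11}$ to $e_{22}$. Then
\[
a+\lambda\longmapsto f_1(a)\otimes e_{11}+f_2(a)\otimes e_t+\lambda1
\]
is a homotopy of homomorphisms $A^u\to M_2(A^u)$ from $\id\oplus\epsilon$ to $f_1^u\oplus f_2^u$. On the summand $j^{\mathrm r}(A)$ this gives $\id=j^{\mathrm r}(f_1)+j^{\mathrm r}(f_2)$. Together with $j^{\mathrm r}(0)\simeq0$, it shows that $j^{\mathrm r}$, and hence $J$, preserves finite products.

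\emph{2.} Since $M_k(C)^u\cong M_k(C)\oplus\C$, the map $j(M_k(C))\to j^{\mathrm r}(M_k(C))$ is an equivalence. We take the colimit over $k$.
\end{proof}

\subsection{The Bott and Dirac transformations}

Let $p\in M_2(C(\PP))$ be the Bott projection and let $p_\infty:=p(\infty)\in M_2$. For $A$ in $\cC$ we have the extension
\begin{equation}\label{eq:ext}
0\longrightarrow S^2A\xrightarrow{\ i_A\ }C(\PP,A)\xrightarrow{\ev_\infty}A\longrightarrow0
\end{equation}
and the Bott morphism
\[
\theta_A:=[\id_A\otimes p]-[\id_A\otimes p_\infty]:J(A)\longrightarrow J(C(\PP,A)).
\]

\begin{lem}\label{lem:dirac}
There is a natural transformation $\delta_A:J(C(\PP,A))\to J(A)$ of functors $\cC\to\cU$ such that $\delta_A\theta_A=\id$ for every $A$.
\end{lem}

\begin{proof}
For unital $C$, regarding projections as homomorphisms from $\C$ gives a natural map
\[
K_0(C)\longrightarrow\pi_0\Hom_\cU(j(\C),j(C)).
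\]
Let $\varphi$ be the unitalization of the asymptotic morphism in (E3). It goes from $C(\PP)$ to $\bbK^u$, and all three algebras in the zigzag \eqref{eq:zigzag} are unital. Hence
\[
j(\varphi)\circ([p]-[p_\infty])=\pm j(c),
\]
where $c:\C\to\bbK\subseteq\bbK^u$ is the corner inclusion. The projection $\mathrm{pr}:j(\bbK^u)\to j^{\mathrm r}(\bbK)=J(\C)$ satisfies $\mathrm{pr}\circ j(c)=\iota_\C$. Using Lemma~\ref{lem:J}(2) we set
\[
\delta:=\pm\iota_\C^{-1}\circ\mathrm{pr}\circ j(\varphi):j(C(\PP))\longrightarrow j(\C).
\]
Then $\delta\circ([p]-[p_\infty])=\id$.

By Lemma~\ref{lem:J}(1), the functor $X\mapsto J(X\otimes_{\max}-)$ from $\cC$ to $\Fun(\cC,\cU)$ is additively continuous. Its extension to $\cU$ sends $\delta$ to the required transformation.
\end{proof}

We shall use the natural transformation
\[
b_A:=\delta_A\circ J(i_A):J(S^2A)\longrightarrow J(A).
\]

\section{Comparison of mapping anima}\label{sec:comparison}

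\subsection{Bott-liftable homomorphisms}

Let $f:P\to A$ be a homomorphism in $\cC$.

\begin{ddd}\label{def:lift}
We call $f$ \emph{Bott-liftable} if there is a morphism $\sigma:j(P)\to J(S^2A)$ in $\cU$ with
\[
J(i_A)\circ\sigma=\theta_A\circ\iota_A\circ j(f).
\]
\end{ddd}

By Lemma~\ref{lem:dirac}, such a morphism satisfies
\begin{equation}\label{eq:bsigma}
b_A\circ\sigma=\iota_A\circ j(f).
\end{equation}

\begin{prop}\label{prop:filler}
If $f$ is Bott-liftable, then for every $B$ in $\cC$ there is a map $\lambda$ such that both triangles in
\[
\xymatrix@C=4em{
\cR_A(B)\ar[r]^-{\alpha_{A,B}}\ar[d]_{f^*}&\Omega^\infty E(A,B)\ar[d]^{f^*}\ar@{.>}[dl]_\lambda\\
\cR_P(B)\ar[r]_-{\alpha_{P,B}}&\Omega^\infty E(P,B)}
\]
commute up to homotopy in $\CGrp$.
\end{prop}

\begin{proof}
\emph{1. Unital coefficients.}
Put $C:=(B\otimes\bbK)^u$. Since $J(B)$ is a retract of $j(C)$, the transformation $\alpha_{-,B}$ is a retract of the transformation
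\[
\eta:F:=\Hom_\cU(j(-),j(C))\longrightarrow H:=\Hom_\EE(e(-),e(C))
\]
induced by $e_\cU$. It therefore suffices to find $\lambda$ for $\eta$.

\emph{2. The Yoneda lemma.}
Let $G:\cC^\op\to\CGrp$ be a functor whose opposite is additively continuous. By the universal property of $j$ and the additive Yoneda lemma in $\cU$, evaluation at $\id_C$ gives
\begin{equation}\label{eq:Y1}
\Nat(F,G)\simeq G(C).
\end{equation}
If $G$ also inverts $E$-equivalences, then (E1) and the additive Yoneda lemma in $\EE$ give
\begin{equation}\label{eq:Y2}
\Nat(H,G)\simeq G(C).
\end{equation}
The functor $J\circ S^2$ is additively continuous by Lemma~\ref{lem:J}, and it inverts $E$-equivalences by Lemma~\ref{lem:asymptotic} applied to $J\circ S$. Hence both formulas apply to
\[
G:=\Hom_\cU(J(S^2-),j(C))\quad\text{and}\quad G':=\Hom_\EE(e_\cU J(S^2-),e(C)).
\]
By Lemma~\ref{lem:J}(2) and \eqref{eq:Y2}, there is a transformation $\beta:H\to G$ with $\beta(\id)=\iota_C^{-1}\circ b_C$.

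The universal property of $j$ extends $J$ to an endofunctor $\Phi$ of $\cU$, and it extends $\iota$ to a transformation $\id_\cU\to\Phi$. For $X$ in $\cC$, $x$ in $F(X)$ and $y$ in $H(X)$, we have natural equivalences
\begin{align}
\beta(\eta(x))&\simeq\iota_C^{-1}\circ\Phi(x)\circ b_X,\label{eq:first}\\
e_\cU(\beta(y))&\simeq y\circ e_\cU(\iota_X)^{-1}\circ e_\cU(b_X).\label{eq:second}
\end{align}
Indeed, the two sides of \eqref{eq:first} are transformations $F\to G$, and those of \eqref{eq:second} are transformations $H\to G'$. In each case they agree on $\id_C$, so \eqref{eq:Y1} and \eqref{eq:Y2} apply.

\emph{3. The diagonal.}
Choose $\sigma$ as in Definition~\ref{def:lift}, and define $\lambda:H(A)\to F(P)$ by $\lambda(y):=\beta(y)\circ\sigma$. We precompose \eqref{eq:first} with $\sigma$ and \eqref{eq:second} with $e_\cU(\sigma)$, for $X=A$. Using \eqref{eq:bsigma} and the naturality of $\id_\cU\to\Phi$, we get
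\begin{align*}
\lambda(\eta(x))&\simeq\iota_C^{-1}\circ\Phi(x)\circ\iota_A\circ j(f)\simeq x\circ j(f),\\
\eta(\lambda(y))&\simeq y\circ e_\cU(\iota_A)^{-1}\circ e_\cU(\iota_A)\circ e(f)\simeq y\circ e(f),
\end{align*}
naturally in $x$ and $y$.
\end{proof}

\subsection{Nuclear quasidiagonal algebras}

In this subsection $D$ is separable, nuclear and quasidiagonal. The last condition means that $D$ has a faithful representation together with finite-rank projections which converge strongly to $1$ and asymptotically commute with $D$ in norm. Both hypotheses enter only through the next lemma, a form of the approximation property of NF algebras due to Blackadar and Kirchberg \cite[Section~5.2]{bk}. We regard $M_k$ as the scalar matrices in $M_k(D^u)$.

\begin{lem}\label{lem:NF}
For every finite subset $T$ of $D$ and every $\varepsilon>0$, there are a completely positive contraction $\tau:D\to M_k$ and a column $w\in M_{k,1}(D^u)$ such that
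\[
\|\tau(aa')-\tau(a)\tau(a')\|<\varepsilon,\quad\|w^*w-1\|<\varepsilon,\quad\|\tau(a)w-wa\|<\varepsilon\qquad(\forall a,a'\in T).
\]
\end{lem}

\begin{proof}
We add a zero summand to a faithful quasidiagonal representation, extend it to $D^u$, and amplify infinitely. This gives a unital quasidiagonal inclusion $D^u\subseteq\mathcal L(H)$ whose image contains no nonzero compact operator. Here $\approx$ denotes an error which can be made arbitrarily small on the finite set $\{1\}\cup\{a,a^*,a^*a:a\in T\}$.

By nuclearity, there are unital completely positive maps $\phi:D^u\to M_l$ and $\psi:M_l\to D^u$ with $\psi\phi\approx\id$. By the matrix form of Glimm's lemma \cite[Section~1.7]{bo}, every unital completely positive map $D^u\to M_l$ is a point-norm limit of compressions by isometries $\C^l\to H$. We choose such an isometry $V$ with $\phi\approx V^*(-)V$.

Next we choose a projection $P$ of finite rank $s$ with $PV\approx V$ and $[P,a]\approx0$. The compression $\tau_0:=P(-)P:D^u\to\mathcal L(PH)=M_s$ is unital and almost multiplicative. The completely positive map $\psi_0:=\psi(V^*(-)V):M_s\to D^u$ satisfies $\psi_0\tau_0\approx\id$.

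The matrix $(\psi_0(e_{\mu\nu}))_{\mu,\nu}$ is positive, so it equals $y^*y$ for some $y\in M_s(D^u)$. The column $w$ with entries $w_{(\mu,\kappa)}:=y_{\kappa\mu}$ then satisfies $\psi_0(x)=w^*(x\otimes1_s)w$. Put $\tau:=\tau_0\otimes1_s$. We have $w^*\tau(a)w\approx a$, and in particular $w^*w\approx1$. For $a$ in $T$,
\begin{align*}
(\tau(a)w-wa)^*(\tau(a)w-wa)&\approx w^*\tau(a^*a)w-w^*\tau(a^*)wa-a^*w^*\tau(a)w+a^*w^*wa\\
&\approx0.\qedhere
\end{align*}
\end{proof}

Let $(D_n)$ be a shape system for $D$.

\begin{prop}\label{prop:lift}
For every $n$ there is $m\geq n$ such that $d_{nm}:D_n\to D_m$ is Bott-liftable.
\end{prop}

\begin{proof}
In this proof all data depend on an index $i\in\mathbb N$, which we suppress. We write $\approx$ for a difference which tends to zero in norm as $i\to\infty$, for each fixed argument.

\emph{1. Passage to a finite stage.}
Choose increasing finite subsets of $D_{n+2}$ with dense union. We apply Lemma~\ref{lem:NF} to the image in $D$ of the $i$th subset, with $\varepsilon=2^{-i}$. Since $D^u=\colim_mD_m^u$, we may assume that $w$ comes from a column over some $D_m^u$. Norms in the colimit are limits of norms at the stages, so the estimates hold over $D_m^u$ once $m\geq n+2$ is large. There we replace $w$ by $v:=w(w^*w)^{-1/2}$.

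Put $A:=D_m$ and $f:=d_{n+2,m}$. We now have completely positive contractions $\tau:D_{n+2}\to M_k$ and columns $v\in M_{k,1}(A^u)$ with
\[
v^*v=1,\qquad\tau(xy)\approx\tau(x)\tau(y),\qquad\tau(x)v\approx vf(x)\qquad(\forall x,y\in D_{n+2}).
\]
Let $q:=vv^*$. The last relation and its adjoint give $\tau(x)q\approx vf(x)v^*\approx q\tau(x)$. Hence $\tau^\perp:=(1-q)\tau(-)(1-q)$ is asymptotically multiplicative, and
\begin{equation}\label{eq:tau}
\tau(x)\approx\tau^\perp(x)+vf(x)v^*.
\end{equation}

\emph{2. The lift.}
Since $p-p_\infty$ vanishes at infinity, the formula
\[
s(x):=\tau(x)\otimes p_\infty+vf(x)v^*\otimes(p-p_\infty)
\]
defines uniformly bounded, $*$-preserving linear maps $s:D_{n+2}\to M_{2k}((S^2A)^u)$. In the larger algebra $M_{2k}(C(\PP,A)^u)$, relation \eqref{eq:tau} gives
\begin{equation}\label{eq:s}
s(x)\approx\tau^\perp(x)\otimes p_\infty+vf(x)v^*\otimes p.
\end{equation}
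The two summands are orthogonal and asymptotically multiplicative. So the maps $s$ define a homomorphism from $D_{n+2}$ to the product over $i$ of their targets, modulo the direct sum.

We apply the semiprojectivity of $d_{n+1,n+2}$ to the ideals given by the finite partial sums. For large $i$ we obtain homomorphisms
\[
s':D_{n+1}\longrightarrow M_{2k}((S^2A)^u),\qquad s'\approx s.
\]
Here and below we omit restriction along transition maps from the notation. The scalar part $\tau':D_{n+1}\to M_{2k}$ of $s'$ is a homomorphism with $\tau'\approx\tau\otimes p_\infty$.

\emph{3. The class of the lift.}
Consider the self-adjoint unitary
\[
U:=\begin{pmatrix}1-q&v\\v^*&0\end{pmatrix}\otimes1_2\in M_{2k+2}(A^u).
\]
Conjugation by $U$ fixes the corner cut out by $1-q$, and exchanges the corner cut out by $q$ with the last diagonal block. Thus \eqref{eq:s} and \eqref{eq:tau} give
\[
U\bigl(s'\oplus(f\otimes p_\infty)\bigr)U\approx\tau'\oplus(f\otimes p).
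\]
Both sides are homomorphisms $D_{n+1}\to M_{2k+2}(C(\PP,A)^u)$. By (S3), their restrictions to $D_n$ are homotopic for large $i$. We fix such an $i$. Being self-adjoint, $U$ is connected to $1$ through unitaries. Therefore
\[
j((i_A)^u)\circ[s']+[f\otimes p_\infty]=[\tau']+[f\otimes p]:\ j(D_n)\longrightarrow j(C(\PP,A)^u).
\]
We compose with the map $r_{C(\PP,A)}$ of \eqref{eq:r}. It annihilates $[\tau']$, which factors through $j(\C)$. By naturality of $r$ and $\iota$, we get
\[
J(i_A)\circ r_{S^2A}\circ[s']=\theta_A\circ\iota_A\circ j(d_{nm}).
\]
So $\sigma:=r_{S^2A}\circ[s']$ is the required morphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of part 1]
Assume first that $D$ is nuclear and quasidiagonal, and choose a shape system $(D_n)$. Since $j$ and $e$ preserve sequential colimits, $\alpha_{D,B}$ is the limit of the map of towers
\[
(\alpha_{D_n,B})_n:(\cR_{D_n}(B))_n\longrightarrow(\Omega^\infty E(D_n,B))_n.
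\]
A tower of groups is \emph{pro-zero} if every term receives the zero map from some later term. By Propositions~\ref{prop:lift} and~\ref{prop:filler}, we have for all $k\geq0$:
\begin{equation}\label{eq:prozero}
\text{the towers }(\ker\pi_k\alpha_{D_n,B})_n\text{ and }(\operatorname{coker}\pi_k\alpha_{D_n,B})_n\text{ are pro-zero.}
\end{equation}
Hence the maps $\pi_k\alpha_{D_n,B}$ induce isomorphisms on $\lim$ and $\lim^1$. The Milnor sequences show that $\alpha_{D,B}$ is an equivalence.

Now consider the objects $V$ of $\cU$ for which
\[
\Hom_\cU(V,J(B))\longrightarrow\Hom_\EE(e_\cU(V),e(B))
\]
is an equivalence. Both sides turn finite sums and countable filtered colimits in $V$ into limits. These objects therefore form a class closed under all the operations defining $\cU_\nq$, and so this class contains $\cU_\nq$.
\end{proof}

\begin{proof}[Proof of part 2]
If $\alpha_D$ is an equivalence, then $\cR_D$ is homological because $\Omega^\infty E(D,-)$ is. Conversely, assume that $\cR_D$ is homological. The extension \eqref{eq:ext} gives an exact sequence
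\[
\pi_0\cR_D(S^2D)\longrightarrow\pi_0\cR_D(C(\PP,D))\longrightarrow\pi_0\cR_D(D).
\]
The element $\theta_D\circ\iota_D$ of the middle group maps to zero, since $p(\infty)=p_\infty$. It therefore lifts to the left-hand group, which says that $\id_D$ is Bott-liftable. Proposition~\ref{prop:filler} for $f=\id_D$ provides an inverse of $\alpha_{D,B}$ for every $B$.
\end{proof}

\section{Comparison of topological component groups}\label{sec:top}

Let $F:\cC^\op\to\Ab$ be homotopy invariant. The \emph{shape topology} on $F(D)$ is the initial topology for the restrictions $F(D)\to F(P)$ along all semiprojective maps $P\to D$, where the groups $F(P)$ are discrete. Let $(D_n)$ be a shape system for $D$. The maps $d_n$ are semiprojective, and by (S1) every semiprojective map to $D$ factors through one of them up to homotopy. So the subgroups $\ker F(d_n)$ form a neighbourhood basis of zero.

To prove Theorem~\ref{thm:B}, we must extend \eqref{eq:prozero} from the generators to all of $\cU_\nq$. For this we need that passing to a shape system is an additively continuous operation. The next lemma is an elementary analogue of \cite[Theorem~3.49]{budu}, and we prove it directly.

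Let $\cP$ be the abelian category of additive functors $\cH^\op\to\Ab$, and put $h_B:=\cH(-,B)$.

\begin{lem}\label{lem:shape}
There is an additively continuous functor $\cC\to\cP$, $D\mapsto\widehat D$, such that $\widehat D\cong\colim_nh_{D_n}$ for every shape system $(D_n)$ of $D$.
\end{lem}

\begin{proof}
Call a morphism in $\cP$ \emph{negligible} if its kernel and cokernel send every composite of two semiprojective maps to zero. Filtered colimits and finite sums of negligible morphisms are negligible.

We claim that $\colim_mh_{B_m}\to h_B$ is negligible for every sequential colimit $B=\colim_mB_m$. For the cokernel this is (S1). For the kernel, let $u':P'\to P$ and $u:P\to Q$ be semiprojective, and suppose that $[g]-[g']\in\cH(Q,B_m)$ vanishes in $\cH(Q,B)$. Then $g\oplus k$ and $g'\oplus k$ are homotopic in $B\otimes\bbK$ for some $k:Q\to B\otimes\bbK$. By (S1), $ku$ comes up to homotopy from a map $k'$ into a finite stage. By (S2), $(gu\oplus k')u'$ and $(g'u\oplus k')u'$ are homotopic at a finite stage. This proves the claim.

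Call $X$ in $\cP$ \emph{cofibrant} if $\Hom(X,-)$ inverts negligible morphisms. Cofibrant objects are closed under colimits. For a shape system $(D_n)$ of $D$, the object $\widehat D:=\colim_nh_{D_n}$ is cofibrant. Indeed, $\Hom(\widehat D,Y)=\lim_nY(D_n)$, and a negligible morphism induces a map of towers with pro-zero kernel and cokernel.

If $X$ is cofibrant and $X\to h_D$ is a composite of negligible morphisms, then it is terminal among all morphisms from cofibrant objects to $h_D$. By the claim, this applies to $\widehat D\to h_D$. Thus $\widehat D$ is independent of the shape system and is functorial in $h_D$. In particular, it is homotopy invariant and inverts corner inclusions. The same observation applies to
\[
\widehat A\oplus\widehat B\longrightarrow h_{A\oplus B}\qquad\text{and}\qquad\colim_m\widehat{B_m}\longrightarrow\colim_mh_{B_m}\longrightarrow h_{\colim_mB_m}.
\]
So the functor preserves finite products and sequential colimits. Every countable filtered diagram has a cofinal sequence, which finishes the proof.
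\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The map $\pi_0\alpha_{D,B}$ is bijective by Theorem~\ref{thm:A}, and it is continuous because $\alpha$ is natural in $D$. We show that its inverse is continuous.

Put $N(A):=\ker\pi_0\alpha_{A,B}$. This is an additive functor on $\cH^\op$. For an abelian group $I$, the additive functor $\Hom(N(-),I)$ on $\cH$ extends to a colimit-preserving functor $T_I:\cP\to\Ab$. By Lemma~\ref{lem:shape}, the functor $A\mapsto T_I(\widehat A)$ is additively continuous, and for any shape system $(A_n)$ of $A$ we have
\[
T_I(\widehat A)\cong\colim_n\Hom(N(A_n),I).
\]
By \eqref{eq:prozero}, this group vanishes for nuclear quasidiagonal $A$. The extension of this functor to $\cU$ therefore vanishes on all of $\cU_\nq$. In particular, $T_I(\widehat D)=0$ for every $I$.

Let $(D_n)$ be a shape system for $D$, fix $n$, and take $I:=N(D_n)$. The identity of $I$ vanishes in the colimit. So there is $m\geq n$ such that $N(D_m)\to N(D_n)$ is zero. Suppose that $x\in\pi_0\cR_D(B)$ and that $\alpha_{D,B}(x)$ restricts to zero on $D_m$. Then $d_m^*x$ lies in $N(D_m)$, and hence $d_n^*x=0$. This is the required continuity.
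\end{proof}

\section{Relations with other approaches and further questions}\label{sec:relations}

Dadarlat and Loring \cite[Theorem~4.3]{dl} show that $E(A,B)$ is the set of homotopy classes of asymptotic morphisms from $A$ to $B\otimes\bbK$ whenever the class of $\id_A$ has an additive inverse. The mechanism is split exactness combined with Bott periodicity; see also Uuye's account \cite{uuye}. Proposition~\ref{prop:filler} adapts this mechanism to the category $\cU$. Their theorem does not apply directly here, since the identity of a nonzero unital algebra has no such inverse. Formula \eqref{eq:idea} uses a scalar map $\tau$ in place of a null-homotopic one, and the reduction defining $J$ discards the scalar term.

Phillips \cite[Section~3]{phillips} obtains an unsuspended description of $E$-theory for simple nuclear unital sources, also with unitalized coefficients. His first step, like that of \cite{bunke}, is to prove exactness. Dadarlat and Pennig \cite[Theorem~3.1]{dp} use nuclearity to produce the additive inverses required in \cite{dl} for connective algebras.

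Relation \eqref{eq:tau} says that the identity has an approximate complement with scalar sum. It is the special case for the identity of the scalar complement proposition in \cite[Section~3.2]{bunke}. The Bott lift makes this single case sufficient. It also removes the need for a cancellation theorem: Proposition~\ref{prop:filler} controls kernels and cokernels together, in all degrees. For Hausdorff quotients, the passage to colimits in Section~\ref{sec:top} is related to the continuity theorem of Carri\'on and Schafhauser \cite[Theorem~B]{cs}.

Willett \cite{willett} describes Hausdorffized $K$-homology by almost multiplicative maps for unital quasidiagonal algebras which need not be nuclear, and relates it to quasi-representations under the local lifting property. This suggests the following question, which our method does not settle.

\begin{prob}
Let $D$ be separable and quasidiagonal, with the local lifting property. Is $\id_D$ Bott-liftable? By the proof of Theorem~\ref{thm:A}(2), this is equivalent to $\alpha_D$ being an equivalence.
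\end{prob}

\end{document}
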